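\documentclass[12pt]{article}
\usepackage{a4, amssymb, amsmath, amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\renewcommand{\u}{\mathfrak u}
\newcommand{\CC}{\mathcal C}
\newcommand{\RRR}{{\bf R}}
\newcommand{\NNN}{{\bf N}}
\newcommand{\UUU}{{\bf U}}
\newcommand{\Dynr}{{\bf Dynr}(\g,\u,\Omega)}
\newcommand{\Modr}{{\cal M}(\g,\u,\Omega)}
\newcommand{\Maps}{{\bf Map}_0(D,G)^\u}
\newcommand{\halfomega}{\frac{\Omega}{2}}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Classical dynamical r-matrices, Poisson homogeneous spaces,
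and successive approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{KS} Karolinsky and Stolin gave conditions under which Lu's map from
gauge classes of dynamical r-matrices for a pair $(\g,\u)$ to Poisson
homogeneous structures on $G/U$ is a bijection. Their proof rests on the
Etingof--Schiffmann description of the moduli space. Here we give a short
self-contained proof, in which one homotopy formula yields both surjectivity
and injectivity. It uses only one of the three original hypotheses, namely
that $\u$ has an invariant complement in $\g$. We then recover the list of
triangular structures for semisimple $G$ and reductive $U$ of maximal rank.
\end{abstract}

\section{Introduction}

Poisson-Lie groups and the general theory of their homogeneous spaces go back
to Drinfeld \cite{Dr1, Dr2}. A basic source of such groups is the classical
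Yang-Baxter equation: a solution $\rho\in\g\otimes\g$ with invariant
$\Omega=\rho+\rho^{21}$ defines a Poisson-Lie structure $\pi_\rho$ on a
group $G$ with Lie algebra $\g$.

The classical dynamical Yang-Baxter equation (CDYBE), see \cite{Fe}, is a
differential equation attached to a pair of Lie algebras $\u\subset\g$. Its
solutions, the dynamical r-matrices, were classified up to gauge
transformations in various settings in \cite{EV, Sch, ES}. Lu \cite{Lu}
discovered that a dynamical r-matrix produces a Poisson homogeneous structure
on $G/U$, and that for a Cartan subalgebra of a simple Lie algebra and
$\Omega\ne0$ this correspondence is essentially one-to-one.

Karolinsky and Stolin \cite[Theorem 12]{KS} proved that the Lu correspondence
is a bijection under three hypotheses: $\u$ has an invariant complement $\m$,
the tensor $\Omega$ splits along $\g=\u\oplus\m$, and $\rho$ can be twisted
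into a $\u$-invariant form. The last hypothesis was removed in \cite{KMST}.
Both papers reduce the statement to the theorem of Etingof and Schiffmann
\cite{ES}, whose hard part is the existence of an r-matrix with a given value
at the origin. In \cite{ES} one starts from the Alekseev--Meinrenken r-matrix
\cite{AM} of $\u$, writes a system of differential equations for the
$\wedge^2\m$-component, checks its compatibility by a long computation in
$\g^{\otimes4}$, and shows, using a lemma from \cite{Sch}, that its flows
preserve a certain variety.

Two other approaches are known. Parmentier and Pujol \cite{PP} construct
explicit analytic solutions by means of the double of a Lie quasi-bialgebra.
Pujol \cite{Pu} extends this construction beyond their compatibility
conditions, so we claim no priority for dropping the hypothesis on $\Omega$.
Closest to the present paper is the work of Calaque \cite{Ca}. For $\Omega=0$
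he treats the CDYBE as a Maurer--Cartan equation (cf.\ \cite{Xu}) and obtains
a version of the classification over formal series in $\hbar$ from an
$L_\infty$-quasi-isomorphism.

Our purpose is to give a direct proof for arbitrary $\Omega$. We do not
separate the CDYBE into components, and we solve it degree by degree in the
dynamical variable. At each step the lowest term of the error is closed by a
Bianchi identity, and so it can be removed by a Poincar\'e lemma. The same
lemma removes the lowest term of the difference of two solutions. No doubles,
twists, special solutions or $L_\infty$-morphisms are involved.

The ingredients have earlier sources. Lemmas \ref{poincare} and \ref{bianchi}
are forms of \cite[Propositions 2.1 and 1.1]{Ca}, the injectivity argument
condenses that of \cite{EV, ES}, and successive approximation is a standard
method of deformation theory (see, e.g., \cite{GM}). What we add is the
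observation that these two lemmas suffice for the whole theorem. The tensor
$\Omega$ contributes only a central constant to the equation, and the degree
in the dynamical variable takes the place of $\hbar$. Both lemmas are proved
below.

Here is the plan. Section \ref{sectlu} sets up the Lu correspondence and
states the main result, Theorem \ref{main}, which is proved in Section
\ref{sectproof}. Section \ref{secttriang} recovers the application made in
\cite{KS} to the triangular case. In Appendix \ref{appgauge} we check the
gauge action that enters the definition of the moduli space.

\section{Dynamical r-matrices and the Lu correspondence}\label{sectlu}

Throughout, $G$ is a connected complex Lie group, $U$ is a closed connected
complex Lie subgroup, $\u\subset\g$ are their Lie algebras, and $p:G\to G/U$
is the projection. We regard multivectors as skew tensors, with
$v\wedge w=v\otimes w-w\otimes v$ and similarly in higher degrees.

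Choose a basis $e_i$ of $\u$. Let $x_i$ be the corresponding coordinates on
$\u^*$, put $\partial_i=\partial/\partial x_i$, and let $c_{ij}=-c_{ji}$ be
the linear function $\lambda\mapsto\lambda([e_i,e_j])$ on $\u^*$. Functions
on the formal neighborhood $D$ of $0\in\u^*$ are formal power series in the
$x_i$. We write $B=O(n)$ if $B$ has no terms of degree less than $n$. A
function $B$ on $D$ with values in a tensor power of $\g$ is {\it
equivariant} if
\begin{equation}\label{equiv}
\ad_{e_i}B=-\sum_j c_{ij}\,\partial_jB\quad\mbox{for all }i.
\end{equation}
Its homogeneous components are then equivariant too.

Fix $\Omega\in(S^2\g)^\g$. The set $\Dynr$ of {\it classical dynamical
r-matrices} consists of the equivariant $r:D\to\g\otimes\g$ with
$r+r^{21}=\Omega$ that solve the CDYBE
$$\Alt\Bigl(\sum_i e_i\otimes\partial_ir\Bigr)+\CYB(r)=0.$$
Here $\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$, and $\Alt$ is
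the sum over the cyclic permutations of the three factors.

The gauge group $\Maps$ consists of the maps $g=\exp\chi$, where
$\chi:D\to\g$ is equivariant and $\chi(0)=0$. With
$\eta_i=g^{-1}\partial_ig$, it acts on $\Dynr$ by
\begin{equation}\label{gauge}
r^g=(\Ad_g\otimes\Ad_g)(r-\theta_g),\qquad
\theta_g=\sum_ie_i\wedge\eta_i+\frac12\sum_{i,j}c_{ij}\,\eta_i\wedge\eta_j,
\end{equation}
and $(r^{g_1})^{g_2}=r^{g_2g_1}$ (see Appendix \ref{appgauge}).\footnote{The
last sum in (\ref{gauge}) is the function $\tau_g$ of \cite{ES, KS}, where it
is printed with the opposite sign. We take the sign of \cite[\S2.2]{EE},
which is the one consistent with (\ref{equiv}). Only the order of vanishing
of this term is used in Sections \ref{sectlu} and \ref{sectproof}.}
The set of orbits is the moduli space $\Modr$.

Fix also $\rho=\halfomega+\Lambda$ with $\Lambda\in\wedge^2\g$ and
$\CYB(\rho)=0$. The Poisson-Lie structure on $G$ is
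$\pi_\rho=\overrightarrow{\Lambda}-\overleftarrow{\Lambda}$, where
$\overrightarrow{a}$ and $\overleftarrow{a}$ stand for the left and the right
invariant fields equal to $a$ at the identity.

It is convenient to rewrite the CDYBE with the Schouten bracket on
$\wedge\g$. We use its standard properties: it is symmetric on bivectors,
$\g$-invariant multivectors are central, $[v,B]=\ad_vB$ for $v\in\g$, and for
a bivector $A$
\begin{equation}\label{schouten}
\begin{gathered}
\CYB(A)=\tfrac12[A,A],\qquad [A,[A,A]]=0,\\
[A,v\wedge B]=-[v,A]\wedge B-v\wedge[A,B].
\end{gathered}
\end{equation}
Let $\CC^k$ be the space of equivariant functions $D\to\wedge^k\g$, with the
bracket taken pointwise. The operator
$$d=\sum_ie_i\wedge\partial_i:\ \CC^k\to\CC^{k+1}$$
lowers the degree in $x$ by one, and $d^2=0$. For $B\in\CC^k$ let $\sigma(B)$
be the image of $B(0)$ in $\wedge^k(\g/\u)$. Clearly $\sigma(dB)=0$.

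Since $\Omega$ is invariant, the six mixed terms of $\CYB(\halfomega+A)$
cancel in pairs, so that
$\CYB(\halfomega+A)=\CYB(\halfomega)+\frac12[A,A]$. Taking $A=\Lambda$, we
see that the trivector $\varphi:=\frac12[\Lambda,\Lambda]$ equals
$-\CYB(\halfomega)$ and is therefore $\g$-invariant. The CDYBE for
$r=\halfomega+A$, $A\in\CC^2$, now reads
\begin{equation}\label{MC}
F(A):=dA+\tfrac12[A,A]-\varphi=0.
\end{equation}
If $\chi\in\CC^1$ and $\chi=O(n+1)$, $n\ge0$, then for $g=\exp\chi$ we have
$\Ad_g=\id+O(n+1)$ and $\eta_i=\partial_i\chi+O(n+1)$, while the last sum in
(\ref{gauge}) is $O(2n+1)$. Hence
\begin{equation}\label{gaugeapprox}
r^{\exp\chi}=r-d\chi+O(n+1).
\end{equation}

For any $A\in\CC^2$ the bivector $A(0)$ is $U$-invariant, so we can define a
bivector field on $G/U$ by
$$\pi_A=p_*\bigl(\overrightarrow{A(0)}-\overleftarrow{\Lambda}\bigr).$$
Thus $\pi_A+p_*\overleftarrow{\Lambda}$ is the $G$-invariant field with value
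$\sigma(A)$ at the base point. In particular, $\pi_A=\pi_{A'}$ iff
$\sigma(A)=\sigma(A')$. For $r=\halfomega+A$ we write $\pi_r=\pi_A$. The
following proposition is essentially contained in \cite{Lu, KMST}.

\begin{proposition}\label{geom}
1. A Poisson structure $\pi$ on $G/U$ is $(G,\pi_\rho)$-homogeneous iff
$\pi+p_*\overleftarrow{\Lambda}$ is $G$-invariant.

2. For $A\in\CC^2$, the field $\pi_A$ is Poisson iff $\sigma(F(A))=0$.
\end{proposition}

\begin{proof}
1. For $m\in G/U$ put $o_m(g)=gm$. The action map is Poisson iff
$$\pi(gm)=g_*\pi(m)+(o_m)_*\pi_\rho(g)$$
for all $g$ and $m$. The field $\xi=p_*\overleftarrow{\Lambda}$ is given by
$\xi(m)=(o_m)_*\Lambda$, whence $(o_m)_*\pi_\rho(g)=g_*\xi(m)-\xi(gm)$. So
the condition says that $(\pi+\xi)(gm)=g_*(\pi+\xi)(m)$.

2. Put $a=A(0)$. Left and right invariant fields commute, the bracket of
right invariant fields has the opposite sign, and
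$\overleftarrow{\varphi}=\overrightarrow{\varphi}$. Therefore
$$\tfrac12[\pi_A,\pi_A]
=p_*\bigl(\tfrac12\overrightarrow{[a,a]}-\overrightarrow{\varphi}\bigr).$$
This is the invariant field with value $\sigma(F(A))$ at the base point.
\end{proof}

\begin{corollary}\label{lumap}
If $r\in\Dynr$, then $\pi_r$ is a Poisson $(G,\pi_\rho)$-homogeneous
structure, and it depends only on the class of $r$ in $\Modr$.
\end{corollary}

\begin{proof}
Use Proposition \ref{geom}, and then (\ref{gaugeapprox}) with $n=0$ together
with $\sigma(d\chi)=0$.
\end{proof}

The hypotheses of \cite[Theorem 12]{KS} are the following:
\begin{itemize}
\item[(a)] $\g=\u\oplus\m$ for a subspace $\m$ with $[\u,\m]\subset\m$;
\item[(b)] $\Omega\in(\u\otimes\u)\oplus(\m\otimes\m)$;
\item[(c)] there is $s\in\wedge^2\g$ with $\CYB(\rho+s)=0$ and
$\rho+s\in\halfomega+(\wedge^2\m)^\u$.
\end{itemize}
We need only the first one.

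\begin{theorem}\label{main}
If (a) holds, then $r\mapsto\pi_r$ induces a bijection from $\Modr$ onto the
set of Poisson $(G,\pi_\rho)$-homogeneous structures on $G/U$.
\end{theorem}

This includes Theorems 4 and 12 and Corollary 13 of \cite{KS}. Applied to
$\rho+s$ in place of $\rho$, it also gives \cite[Theorem 11]{KS}.

\section{Bijectivity of the Lu correspondence}\label{sectproof}

Assume (a). We begin with the two lemmas announced in the Introduction.

\begin{lemma}\label{poincare}
Let $B\in\CC^k$, $k\ge1$, and $n\ge0$. Suppose that
$$B=O(n),\qquad dB=O(n),\qquad\sigma(B)=0.$$
Then $B=dC+O(n+1)$ for some $C\in\CC^{k-1}$ with $C=O(n+1)$.
\end{lemma}

\begin{proof}
Let $\iota_i$ be the contraction with the linear form on $\g$ that vanishes
on $\m$ and sends $e_j$ to $\delta_{ij}$. Put $\kappa=\sum_ix_i\iota_i$. This
operator raises the degree in $x$ by one, and by (a) it preserves
equivariance. From $\partial_jx_i-x_i\partial_j=\delta_{ij}$ and
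$\iota_i(e_j\wedge\cdot\,)+e_j\wedge\iota_i=\delta_{ij}$ we get
\begin{equation}\label{homotopy}
d\kappa+\kappa d=\sum_ix_i\partial_i+\sum_ie_i\wedge\iota_i.
\end{equation}

Write the degree $n$ part of $B$ as $\sum_qB_q$, where $B_q$ takes values in
$\wedge^q\u\otimes\wedge^{k-q}\m$. Each $B_q$ is equivariant by (a). Also
$dB_q=0$, because $dB$ has no terms of degree $n-1$ and $d$ raises $q$ by
exactly one. So (\ref{homotopy}) gives $d\kappa B_q=(n+q)B_q$. If $n=q=0$,
then $B_q=0$, since $\sigma(B)=0$. Hence we can take
$C=\sum_{q:\,n+q>0}\kappa B_q/(n+q)$.
\end{proof}

\begin{lemma}\label{bianchi}
For every $A\in\CC^2$ we have $dF(A)=-[A,F(A)]$.
\end{lemma}

\begin{proof}
By (\ref{schouten}) and (\ref{equiv}),
$$[A,dA]=\sum_{i,j}c_{ij}\,\partial_jA\wedge\partial_iA
-\sum_ie_i\wedge[A,\partial_iA].$$
The first sum vanishes, since $c_{ij}$ is skew and bivectors commute in
$\wedge\g$. The second sum is $\frac12d[A,A]=dF(A)$. Finally,
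$[A,dA]=[A,F(A)]$, because $[A,[A,A]]=0$ and $\varphi$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Surjectivity.} Let $\pi$ be a Poisson homogeneous structure. By
Proposition \ref{geom}, the field $\pi+p_*\overleftarrow{\Lambda}$ is
invariant. Its value at the base point is an element $A_0$ of
$(\wedge^2(\g/\u))^\u=(\wedge^2\m)^\u$, which we view as a constant in
$\CC^2$. Then $\pi=\pi_{A_0}$, and $\sigma(F(A_0))=0$ by the same
proposition.

Suppose we have found $A_n\in\CC^2$ with $A_n(0)=A_0$ and $F(A_n)=O(n)$; for
$n=0$ this is the case. Put $B=F(A_n)$. Then
$\sigma(B)=\sigma(F(A_0))=0$, and $dB=-[A_n,B]=O(n)$ by Lemma \ref{bianchi}.
Take $C=O(n+1)$ from Lemma \ref{poincare} and set $A_{n+1}=A_n-C$. Then
$A_{n+1}(0)=A_0$ and
$$F(A_{n+1})=B-dC-[A_n,C]+\tfrac12[C,C]=O(n+1).$$
The $A_n$ converge, as formal series, to some $A\in\CC^2$ with $F(A)=0$ and
$A(0)=A_0$. Thus $r=\halfomega+A$ is a dynamical r-matrix, and $\pi_r=\pi$.

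{\it Injectivity.} Let $r$ and $r'=\halfomega+A'$ be dynamical r-matrices
with $\pi_r=\pi_{r'}$. Suppose we have found $g_n\in\Maps$ such that
$B:=r^{g_n}-r'=O(n)$; for $n=0$ take $g_0=1$. Then $\sigma(B)=0$ by Corollary
\ref{lumap}. Both $A'$ and $A'+B$ solve (\ref{MC}), so
$$dB=-[A',B]-\tfrac12[B,B]=O(n).$$
Lemma \ref{poincare} gives $\chi\in\CC^1$ with $\chi=O(n+1)$ and
$B=d\chi+O(n+1)$. Set $g_{n+1}=\exp(\chi)g_n$. By (\ref{gaugeapprox}),
$$r^{g_{n+1}}=r^{g_n}-d\chi+O(n+1)=r'+O(n+1).$$
Since $\log g_{n+1}=\log g_n+O(n+1)$, the $g_n$ converge to some $g\in\Maps$.
Each coefficient of $r^g$ involves only finitely many coefficients of
$\log g$, so $r^g=r'$.
\end{proof}

\begin{remark}
For nondegenerate $\Omega$, condition (b) forces the corresponding bilinear
form to be nondegenerate on $\u$. So it fails for every choice of $\m$ when
$\u$ is an isotropic line in a Cartan subalgebra of $\mathfrak{sl}(3)$,
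although (a) holds there.

Condition (a), on the other hand, cannot be omitted. Without it injectivity
fails by an example of Xu, see \cite[Remark 2]{ES}. Surjectivity fails too.
Let $\g$ have a basis $u,v,w$ with $[v,u]=u$ and $w$ central, and take
$\u=\mathbb Cu$, $\rho=0$, and $G$ simply connected. Then
$(\wedge^2\g)^\u=\u\wedge\g$, so $\pi_r=0$ for all $r$. But $v\wedge w$
defines a nonzero invariant Poisson structure on $G/U=\mathbb C^2$.
\end{remark}

\section{The triangular case for semisimple Lie algebras}\label{secttriang}

Now let $\g$ be semisimple, with a Cartan subalgebra $\h$ and root system
$\RRR$, and let $\Omega=0$, so that $\varphi=0$. Fix a nondegenerate
invariant symmetric form and root vectors with
$\langle E_\alpha,E_{-\alpha}\rangle=1$. A subset $\NNN\subset\RRR$ is called
{\it reductive} if $-\NNN=\NNN$ and $(\NNN+\NNN)\cap\RRR\subset\NNN$. Take a
reductive subset $\UUU$ and let
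$\u=\h\oplus\bigoplus_{\alpha\in\UUU}\g_\alpha$. Condition (a) holds with
$\m=\u^\perp$, so by Theorem \ref{main} the list below also describes
$\Modr$. The result is \cite[Proposition 14]{KS}, see also \cite{DGS}, and
the proof is a condensed form of the one given there.

\begin{proposition}
The Poisson $(G,\pi_\rho)$-homogeneous structures on $G/U$ are the fields
$\pi_a$ with
$$a=\sum_{\alpha\in\NNN\setminus\UUU}\frac1{\alpha(h)}\,
E_\alpha\otimes E_{-\alpha},$$
where $\NNN$ is reductive, $h\in\h$, and
$\{\alpha\in\NNN\mid\alpha(h)=0\}=\UUU$.
\end{proposition}

\begin{proof}
By Proposition \ref{geom}, we must find all $a\in(\wedge^2\m)^\u$ with
$\sigma([a,a])=0$. An $\h$-invariant element of $\wedge^2\m$ has the form
$a=\sum_{\alpha\notin\UUU}a_\alpha E_\alpha\otimes E_{-\alpha}$ with
$a_{-\alpha}=-a_\alpha$. The invariant form turns it into the operator $T$
with $T\u=0$ and $TE_\alpha=a_\alpha E_\alpha$ for $\alpha\notin\UUU$. The
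two remaining conditions say that $T$ commutes with $\ad\u$, and that the
cyclic sum of $\langle X,[TY,TZ]\rangle$ vanishes for $X,Y,Z\in\m$. On root
vectors this means that, for all roots with $\alpha+\beta+\gamma=0$,
\begin{align*}
a_\alpha+a_\beta&=0&&\mbox{if }\alpha,\beta\notin\UUU,\ \gamma\in\UUU,\\
a_\alpha a_\beta+a_\beta a_\gamma+a_\gamma a_\alpha&=0
&&\mbox{if }\alpha,\beta,\gamma\notin\UUU.
\end{align*}

Put $\NNN=\UUU\cup\{\alpha\notin\UUU\mid a_\alpha\ne0\}$. Let
$y_\alpha=1/a_\alpha$ on $\NNN\setminus\UUU$ and $y_\alpha=0$ on $\UUU$. The
number of roots from $\UUU$ among $\alpha,\beta,\gamma$ is $0$, $1$ or $3$.
In each case the conditions above are equivalent to the following: if two of
the three roots lie in $\NNN$, then so does the third, and
$y_\alpha+y_\beta+y_\gamma=0$. In other words, $\NNN$ is reductive and the
odd function $y$ is additive on it. Such an $\NNN$ is a root system in its
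span. Choose $h$ with $\alpha(h)=y_\alpha$ for its simple roots; then
$\alpha(h)=y_\alpha$ on all of $\NNN$ by induction on height. Conversely,
$\alpha\mapsto\alpha(h)$ is odd and additive for every $h$.
\end{proof}

\appendix

\section{Gauge transformations}\label{appgauge}

That (\ref{gauge}) is an action on $\Dynr$ is part of the definition of the
moduli space, and is due to \cite{EV, ES}. Since sign conventions vary, we
verify it here. Condition (a) is not needed. The function $\theta_g$ is skew
and equivariant, and $\Omega$ is invariant. So for $r=\halfomega+A$ we have
$r^g=\halfomega+A^g$, where $A^g=\Ad_g(A-\theta_g)\in\CC^2$.

\begin{proposition}
For $A\in\CC^2$ we have $(A^{g_1})^{g_2}=A^{g_2g_1}$ and
$F(A^g)=\Ad_gF(A)$.
\end{proposition}

\begin{proof}
Put $\eta_i=g_1^{-1}\partial_ig_1$ and
$\zeta_i=\Ad_{g_1}^{-1}(g_2^{-1}\partial_ig_2)$, so that
$(g_2g_1)^{-1}\partial_i(g_2g_1)=\eta_i+\zeta_i$. The equivariance of $g_1$
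reads $\Ad_{g_1}^{-1}e_i=e_i-\sum_jc_{ij}\eta_j$. Therefore
$$\theta_{g_2g_1}-\theta_{g_1}
=\sum_i\Bigl(e_i-\sum_jc_{ij}\eta_j\Bigr)\wedge\zeta_i
+\frac12\sum_{i,j}c_{ij}\,\zeta_i\wedge\zeta_j
=\Ad_{g_1}^{-1}\theta_{g_2},$$
which proves the first identity.

Next, for $\chi\in\CC^1$, formulas (\ref{equiv}) and (\ref{schouten}) give
\begin{align*}
[\chi,dA]&=\sum_{i,j}c_{ij}\,\partial_j\chi\wedge\partial_iA
+\sum_ie_i\wedge[\chi,\partial_iA],\\
[A,d\chi]&=\sum_{i,j}c_{ij}\,\partial_jA\wedge\partial_i\chi
+\sum_ie_i\wedge[\partial_i\chi,A].
\end{align*}
The double sums cancel when we add these, so $d[\chi,A]=[\chi,dA]+[A,d\chi]$.
Now let $g=\exp\chi$ and $A_t=A^{\exp t\chi}$. The first identity implies
that $\frac{d}{dt}A_t=[\chi,A_t]-d\chi$. Hence
$$\frac{d}{dt}F(A_t)=d[\chi,A_t]-[A_t,d\chi]+[A_t,[\chi,A_t]]
=[\chi,F(A_t)],$$
where we used $[\chi,\varphi]=0$. Integrating from $0$ to $1$ gives the
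second identity.
\end{proof}

\end{document}
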